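\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\qed}{{\hfill $\Box$}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\hd}{\hat\partial}

\begin{document}

\title{\bf Dimensional regularization and the Symanzik effective action of lattice Yang-Mills theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove Symanzik's description of cutoff effects for four-dimensional $SU(N)$ lattice gauge theory with twisted boundary conditions, to all orders in the coupling and in the lattice spacing. The proof rests on a parametric representation of lattice amplitudes in complex dimension and on its factorization in Hepp sectors.
\end{abstract}

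\section{Introduction and motivation}

Lattice gauge theory is computed at a non-zero spacing $a$, and its results have to be extrapolated to $a=0$. The form of the extrapolation is taken from a proposal of Symanzik \cite{Sy1,Sy2}: the dependence on $a$ is that of a continuum theory with a local action, in which an operator of dimension $\Delta$ is multiplied by $a^{\Delta-4}$. For gauge theories one expects moreover that only gauge invariant operators matter. The improvement programme \cite{LW1} and the determination of logarithmic corrections to scaling \cite{HMS} both start from this assumption (for a review see \cite{We}).

Symanzik's arguments concern scalar models. Treatments by renormalization group methods were given by Wieczerkowski \cite{Wi} and by Keller \cite{Ke}, for $\phi^4_4$ and, in \cite{Ke}, for QED. For non-abelian lattice gauge theory, Reisz proved that the renormalized amplitudes have a continuum limit at every loop order \cite{Re1,Re2}. This settles the order $a^0$. The higher orders in $a$ have been studied at low loop order \cite{LW1,LW2}. To our knowledge, no proof of Symanzik's description to all orders has been given for these theories.

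We give such a proof for pure Yang-Mills theory. It covers the Wilson action and the usual improved actions, with 't Hooft's twist \cite{tH} as a gauge invariant infrared regulator. We show that
\begin{itemize}
\item every $L$-loop vertex function has a complete asymptotic expansion in the terms $a^{2n}\log^k a$, with $k\le L$;
\item all these expansions are generated by one local, dimensionally regularized continuum action, which does not depend on the box;
\item up to a local canonical transformation, this action is the Yang-Mills action plus gauge invariant operators.
\end{itemize}

The method is the one used by Gurau and Tanas\u a \cite{GT} for the Grosse-Wulkenhaar model. They write the amplitude in a parametric form in which the dimension is an exponent, although the propagator is not the usual one. They then identify the leading terms in each Hepp sector and prove that the integrand factorizes into a subgraph and a reduced graph. The meromorphic structure in the dimension follows. On the lattice their hyperbolic polynomial is replaced by a transcendental function, and we need the factorization to all subleading orders. The subgraph factors are the coefficients of the Symanzik action.

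Several other ideas are borrowed. Extra dimensions were used to organize the small $a$ expansion by Symanzik \cite{Sy1}, and dimensional continuation of lattice integrals appears in \cite{KNS}. The expansion by subgraphs is a known tool in the continuum \cite{Sm}, and it was applied to lattice integrals by Becher and Melnikov \cite{BeM}. Lemma \ref{mellin} is a standard Mellin transform argument (compare \cite{Me,Po}). The cohomological step follows the pattern of \cite{GoW} and uses the results of \cite{DHTV,BBH}.

Section \ref{model} defines the model and its parametric representation. Section \ref{leading} extracts the leading monomial in each Hepp sector, and section \ref{fact} proves the factorization. In section \ref{dimreg} we construct the effective action, derive the expansion and prove gauge invariance. Section \ref{concl} contains some perspectives.

\section{The lattice model}
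\label{model}

We use lattice units. The box has physical size $1$, so it has $1/a\in{\mathbb N}$ sites on each side. We write the link variables as $\exp A_\mu$ and place $A_\mu$ at the midpoint of its link. Let $\hat p_\mu=2\sin(p_\mu/2)$, and let $\hd_\mu$ be the difference operator with symbol $i\hat p_\mu$.

The action $S_4$ is a finite real combination of Wilson loops, summed over translations and invariant under $x\mapsto-x$. We assume that the quadratic part of $S_4+\frac12\sum_x(\hd\cdot A)^2$ is given by a Hermitian matrix $M(p)$ with
\begin{equation}\label{M}
M(p)=p^2+O(p^4),\qquad M(p)\ge c\,\hat p^2,\qquad c>0 .
\end{equation}
For the Wilson action $M=\hat p^2$.

The fields are periodic up to conjugation by matrices $\Omega_\mu$, where $\Omega_1\Omega_2=e^{2\pi i/N}\Omega_2\Omega_1$ and $\Omega_3=\Omega_4=1$. The complexified Lie algebra splits into $N^2-1$ joint eigenlines of these conjugations, none of which is invariant. A field in a given eigenline has momentum in
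\begin{equation}\label{twist}
2\pi a({\mathbb Z}^4+\theta),\qquad \theta\in N^{-1}{\mathbb Z}^4\setminus{\mathbb Z}^4 .
\end{equation}
We call $\theta$ the {\it label} of the field. There are no zero modes, so the expansion around $A=0$ is free of infrared problems.

We now add $d$ infinite lattice directions, called {\it extra}, and put $D=4+d$. The action $S$ is the sum of $S_4$ over the four-dimensional slices and of the Wilson action of all plaquettes which contain an extra direction. The weight is $e^{-S_{\rm tot}/g^2}$, with
\begin{equation}\label{Stot}
S_{\rm tot}=S+g^2S_{\rm Haar}+\sum_x\Big[\tfrac12(\hd\cdot A)^2+(K+\hd\bar c)\cdot\delta A+H\cdot\delta c+J\cdot O\Big].
\end{equation}
Here $\delta$ is the lattice BRST variation, $K$ and $H$ are its sources, and $S_{\rm Haar}$ comes from the Haar measure. The sources $J$ couple to finitely many gauge invariant fields $O(x)$. Each of these is a finite combination of Wilson loops in the slice of $x$, even under inversion about $x$.

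Write the one particle irreducible (1PI) functional as $g^{-2}[\Gamma+\frac12\sum_x(\hd\cdot A)^2]$. Then $\Gamma$ depends on $\bar c$ only through $K+\hd\bar c$, and we set $\bar c=0$ in it. It satisfies the lattice Slavnov-Taylor identity \cite{KNS,Re2}
\begin{equation}\label{ST}
(\Gamma,\Gamma)=0,
\end{equation}
where the antibracket pairs $A$ with $K$ and $c$ with $H$. In a finite box this expresses the BRST invariance of a finite-dimensional integral. It persists when the extra directions become infinite, because the propagators have a gap.

We give dimension $1$ to $A$, $c$ and $\partial$, dimension $2$ to $K$ and $H$, and dimension $0$ to $J$. Consider a kernel of $\Gamma$ with at least one leg, whose legs have total dimension $\Delta_0$. Evaluate its coefficient of $g^{2L}$ at momenta $ap_i$, with the $p_i$ fixed, and multiply by $a^{\Delta_0-4}$. We call the result an {\it $L$-loop vertex function} and denote it by $W(a,d)$. The momenta and the indices of the legs may involve a fixed number $r$ of extra directions.

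The functions with only $J$ legs are the connected correlators of the $O$'s. Indeed a line separating such a graph would carry a trivial label.

\subsection{Some diagrammatics; local functionals}

Let $G$ be a graph with $E$ lines and $L(G)$ loops. A {\it subgraph} $S$ is a set of lines together with all the vertices of $G$. The graph $G/S$ is obtained by shrinking each connected component of $S$ to a point. A {\it bridge} is a line which lies on no cycle, so the 1PI graphs are the connected graphs without bridges. We write $U_G$ for the first Symanzik polynomial.

\begin{definition}
A {\rm local functional} is the integral of a translation and colour invariant polynomial in the continuum fields and their derivatives. The four physical indices are written explicitly, and the extra indices of each monomial are summed over all pairwise distinct values. The result is required to be invariant under reflections of the extra directions.
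\end{definition}

This definition does not refer to a value of $d$. A local functional can be restricted to fields which point in, and depend on, only $r$ extra directions. A monomial of dimension $\Delta$ involves at most $\Delta$ directions. For $r\ge\Delta$, restriction therefore identifies the local functionals of dimension $\Delta$ with the corresponding functionals on ${\mathbb R}^{4+r}$ which are invariant under signed permutations of the extra directions.

Restriction commutes with the antibracket. Indeed, a kernel in which a direction occurs only as the index of one leg vanishes by reflection symmetry.

\subsection{Parametric representation for lattice amplitudes}

The terms of the quadratic action which mix physical and extra components of $A$ cancel. A line $e$ with momentum $q=(q_\parallel,q_\perp)$ thus has the propagator
\begin{equation}\label{prop}
\int_0^\infty dt_e\;e^{-t_eM_e(q_\parallel)}\prod_{i\ {\rm extra}}e^{-t_e\hat q_i^2}.
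\end{equation}
Here $M_e=M$ for the physical components of $A$, and $M_e=\hat q_\parallel^2$ for the extra components and for the ghosts.

Each vertex is a sum of trigonometric polynomials involving at most two extra directions. The half-angle phases cancel between the two ends of each line, so the integrands are $2\pi$-periodic in the loop momenta. For a trigonometric polynomial $P$ define the one-dimensional integrals
\begin{equation}
\varphi_G[P](t)=\int_{[-\pi,\pi]^{L(G)}}\frac{dk}{(2\pi)^{L(G)}}\,P(k)\,e^{-\sum_et_e\hat q_e(k)^2},\qquad \varphi_G=\varphi_G[1],
\end{equation}
at zero external momentum. One has $0<\varphi_G\le1$, and $1/\varphi_G$ is polynomially bounded in $t$.

Group the terms of the amplitude according to the number $b$ of extra directions, other than the first $r$, which are carried by the vertices. The amplitude becomes ${\cal A}_G=\int dt\,\cJ_G(t)$, with a finite sum
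\begin{equation}\label{param}
\cJ_G=\sum (d-r)(d-r-1)\cdots(d-r-b+1)\;\Phi\;\varphi_G[P_1]\cdots\varphi_G[P_b]\;\varphi_G^{\,d-r-b}.
\end{equation}
The factor $\Phi$ contains the colour factor, the momentum sums in the four physical directions and the integrals in the first $r$ extra directions.

We take (\ref{param}) as the definition of ${\cal A}_G$ for complex $d$. By (\ref{M}) and (\ref{twist}), $\Phi$ decays exponentially in every $t_e$ at fixed $a$. Hence $W(a,d)$ is entire in $d$, and it is polynomially bounded for $\Re d\ge r$. For $d=r=0$ only the terms with $b=0$ remain, and we recover the four-dimensional theory.

Two variants of (\ref{param}) will be needed. The {\it infinite volume integrand} has integrals in place of the momentum sums. The {\it continuum integrand} belongs to a graph on the twisted torus of size $1$ whose vertices are local functionals and whose lines carry $e^{-s_eq_e^2}$. Its one-dimensional integrals are Gaussian, and $\varphi_G$ is replaced by
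\begin{equation}
\varphi^c_G(s)=(4\pi)^{-L(G)/2}\,U_G(s)^{-1/2}.
\end{equation}
This is the usual parametric definition of dimensional regularization.

\section{Leading terms in the Hepp sectors}
\label{leading}

The problem has two fixed scales, $t=1$ and $t=a^{-2}$, and we include both in the ordering. After renumbering the lines, a sector is
\begin{equation}\label{sector}
t_1\le\dots\le t_u\le1\le t_{u+1}\le\dots\le t_v\le a^{-2}\le t_{v+1}\le\dots\le t_E .
\end{equation}
The lines of the three groups are called {\it short}, {\it middle} and {\it long}. Put
\begin{equation}
T_e=\min\{\max(t_e,1),a^{-2}\},\qquad\lambda_e=T_e^{-1/2},\qquad\sigma_e=t_e/T_e .
\end{equation}
Let $y_u,\dots,y_v\in(0,1]$ be the ratios of consecutive terms in the sequence $1\ge\lambda_{u+1}\ge\dots\ge\lambda_v\ge a$. Their product is $a$. The sector is parametrized by $y$ and by the $\sigma_e$ of the short and long lines, and the range of these $\sigma_e$ does not depend on $y$. Let $G_i$ be the subgraph formed by the first $i$ lines.

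\begin{theorem}\label{smooth}
Let $G$ be 1PI and $\nu\in{\mathbb C}$. In the sector (\ref{sector}),
\begin{equation}\label{alpha}
\cJ_G\prod_eT_e^{1+\nu}=F(y,\sigma)\prod_{i=u}^vy_i^{\alpha_i},\qquad\alpha_i=D\,L(G/G_i)-2(1+\nu)(E-i).
\end{equation}
The function $F$ extends to a smooth function of $y$ on the closed unit cube, entire in $d$. Each of its $y$-derivatives is $O(e^{-c\sigma_E})$ for some $c>0$, locally uniformly in $d$.
\end{theorem}
{\bf Proof:}
Build a spanning tree by running through the lines in increasing order and keeping each line which creates no cycle. Take as loop momenta the momenta $k_j$ of the other lines. Exactly $L(G/G_i)$ of these have $j>i$. The momentum of a tree line $e$ depends only on the external momenta and on the $k_j$ with $j>e$.

Choose a smooth $\chi\ge0$, supported in $(-3\pi/2,3\pi/2)$ and equal to $1$ near $0$, whose translates by $2\pi{\mathbb Z}$ add up to $1$. By periodicity we may let each component of $k_j$ run over the whole real line (or the whole momentum lattice), provided we insert $\chi$ of that component.

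Now put $k_j=\lambda_j\kappa_j$. The quantities $\lambda_e$, $a/\lambda_e$ and $\lambda_j/\lambda_e$ for $j>e$ are monomials in $y$. The momentum of any line is therefore $q_e=\lambda_e\xi_e$, where $\xi_e$ is linear in $\kappa$ and $p$ with coefficients polynomial in $y$. The exponent of the line is
\begin{equation}
t_eM_e(q_e)=\sigma_e\,\lambda_e^{-2}M_e(\lambda_e\xi_e),
\end{equation}
and similarly in the extra directions. By (\ref{M}) this is a non-negative Hermitian matrix, smooth in $(y,\kappa)$ up to $y=0$. Its derivatives are polynomially bounded in $\kappa$ and $\sigma$. By Duhamel's formula, the derivatives of its exponential obey polynomial bounds times the exponential of minus its lowest eigenvalue. The vertices and the factors $\chi$ are also smooth, with polynomially bounded derivatives.

If a loop line $j$ is short, $\kappa_j$ has compact support. Otherwise its exponent is at least $c\,\sigma_j|\kappa_j|^2$ on the support of $\chi$, with $\sigma_j\ge1$. So in each factor of (\ref{param}) the integrand is a Schwartz function of $\kappa$ which depends smoothly on $y$ in the closed cube. Its seminorms are polynomially bounded in $\sigma$.

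In an extra direction, integration over $\kappa$ gives $\prod_j\lambda_j$ times a smooth function of $y$. For $\varphi_G$ the integrand is non-negative. Integrating over a small ball only, we see that this function is at least $c(1+\sigma_E)^{-L(G)/2}$. Its complex powers are therefore smooth and entire in $d$, with derivatives polynomially bounded in $\sigma$.

In the physical directions we fix the labels of the lines. The sum over $k_j$ becomes $\lambda_j^4$ times a Riemann sum of mesh $h_j=a/\lambda_j$, and $h_j$ is a monomial in $y$. For a long line $h_j=1$, and we keep the sum. For the other lines we use Poisson's formula
\begin{equation}\label{poisson}
h^4\sum_{\kappa\in2\pi h({\mathbb Z}^4+\theta)}f(\kappa)=\sum_{w\in{\mathbb Z}^4}e^{-2\pi iw\cdot\theta}\int\frac{d\kappa}{(2\pi)^4}\,f(\kappa)\,e^{iw\cdot\kappa/h}.
\end{equation}
Since $f$ is a Schwartz function, the right hand side is smooth for $h\in[0,1]$, and the terms with $w\neq0$ vanish to infinite order at $h=0$. The same holds jointly in all the $h_j$. These formulas make sense for every $y$ in the cube, and they define the extension of $F$.

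As $G$ has no bridge, the last line $E$ is a loop line. If it is long, then $|\kappa_E|\ge2\pi/N$ by (\ref{twist}). Half of its exponent then provides the factor $e^{-c\sigma_E}$, which absorbs all the polynomials in $\sigma$. If it is not long, $\sigma$ is bounded.

The factor extracted is $\prod_eT_e^{1+\nu}\prod_j\lambda_j^D$. The variable $y_i$ occurs in $\lambda_e$ precisely when $e>i$, which gives (\ref{alpha}).
\qed

\medskip
The same proof shows that the two variants of the integrand are monomials times smooth functions in their own sectors, with exponents of the same form up to integer shifts. For the continuum integrand one drops the lattice scale and the factors $\chi$. For the infinite volume integrand one drops the scale $a^{-2}$ and measures the external momenta in units of $\lambda_E$. The conclusion then holds for each Taylor coefficient at zero external momentum.

\section{Factorization of the Feynman amplitudes}
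\label{fact}

Let $S$ be a subgraph of $G$. We call its lines {\it hard} and the other lines {\it soft}. We keep $t_e$ fixed for the hard lines and $s_e=a^2t_e$ fixed for the soft lines, and let $a\to0$. In a sector with $S=G_i$ and $u\le i\le v$, this is the limit $y_i\to0$ with the other variables fixed.

\begin{theorem}\label{factor}
In this limit, for all complex $d$,
\begin{equation}\label{expS}
\cJ_G\sim a^{D\,L(G/S)}\sum_{m\ge0}a^m\cJ_{S,m}(t_S,s).
\end{equation}
The series is the continuum integrand of $G/S$ with the following rules. Each vertex is the Taylor series of the infinite volume integrand of the corresponding component of $S$, taken at $a$ times the incoming momenta. Each line carries the expansion in $a$ of its lattice exponential at $t_e=s_e/a^2$.

In particular, $\cJ_{S,m}$ is a finite sum of products of Taylor coefficients of the components of $S$ with continuum integrands of $G/S$.
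\end{theorem}
{\bf Proof:}
Suppose first that $d\ge r$ is an integer. Choose a spanning tree of $G$ which contains a spanning forest of $S$, and insert the factors $\chi$ as before. The loop momenta split into those of $S$ and $L(G/S)$ soft ones. We write the latter as $a\kappa$, which produces the factor $a^{D\,L(G/S)}$.

By (\ref{poisson}), the sums over the loop momenta of $S$ are integrals up to $O(a^\infty)$. These integrals do not depend on the labels of the hard lines, so the sum over those labels gives the ordinary colour factor. We obtain the product of the infinite volume integrands of the components of $S$. Their external momenta are $a$ times linear combinations of $\kappa$ and $p$.

Expand these integrands, and the exponentials of the soft lines, by Taylor's formula in $a$. The remainders are polynomially bounded in $\kappa$, and the soft loop lines give Gaussian decay. We may therefore sum and integrate term by term. The factors $\chi(a\kappa)$ can be removed with an error $O(a^\infty)$. This proves (\ref{expS}) for integer $d$.

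The same argument expands each factor of (\ref{param}) separately. In particular
\begin{equation}\label{phifact}
\varphi_G=a^{L(G/S)}\,\varphi_S(t_S)\,\varphi^c_{G/S}(s)\,\big(1+O(a)\big),
\end{equation}
with a complete expansion in powers of $a$. Hence $\cJ_G$ has an expansion for complex $d$ as well. After division by $(a^{L(G/S)}\varphi_S\varphi^c_{G/S})^d$, its coefficients are polynomials in $d$. So are those of the series described in the statement, by (\ref{param}) applied to the components of $S$ and to $G/S$. These polynomials agree at all large integers, so they are equal.
\qed

\medskip
Equation (\ref{phifact}) is the lattice counterpart of the factorization of the first hyperbolic polynomial in \cite{GT}.

\section{Dimensional regularization and the effective action}
\label{dimreg}

\subsection{Meromorphic structure}

Let $\cJ^h$ be a Taylor coefficient of the infinite volume integrand of a connected graph. Let $\cJ^c$ be the continuum integrand of a 1PI graph, possibly multiplied by powers of the $s_e$. We define the {\it hard} and the {\it soft} integral by
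\begin{equation}
I^h(d,\nu)=\int dt\,\cJ^h\prod_e\max(t_e,1)^\nu,\qquad I^c(d,\nu)=\int ds\,\cJ^c\prod_e\min(s_e,1)^\nu .
\end{equation}
They converge when $\Re\nu$ is sufficiently negative and sufficiently positive, respectively. We continue them with the identity
\begin{equation}\label{taylor}
\int_0^1y^{\beta-1}f\,dy=\sum_{m<m_0}\frac{f_m}{\beta+m}+\int_0^1y^{\beta-1}\Big(f-\sum_{m<m_0}f_my^m\Big)dy,
\end{equation}
where the $f_m$ are the Taylor coefficients of $f$. By the end of section \ref{leading}, this can be applied in every sector variable. Thus $I^h$ and $I^c$ are meromorphic on ${\mathbb C}^2$. Their poles lie on lines $jd+k\nu\in{\mathbb Z}$, where the integers $j,k$ are bounded in terms of the graph.

\begin{proposition}\label{hardsoft}
The line $\nu=0$ is not a pole of $I^h$ or of $I^c$. If the graph of $I^h$ has a bridge, then $I^h(d,0)=0$.
\end{proposition}
{\bf Proof:}
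Suppose the graph of $I^h$ has no bridge. Any line can be chosen as a loop line, so $\varphi\le C(1+t_e)^{-1/2}$ for every $e$. By (\ref{param}), $\cJ^h$ is bounded by a polynomial in $t$ times $\varphi^{\Re d-C}$. So $I^h$ converges near $\nu=0$ when $\Re d$ is large, and $\nu=0$ is not a polar line.

For $I^c$, the Gaussian moments and the momentum sums are bounded by a negative power of $U$, times a function which decays exponentially at large $s$. The decay comes from (\ref{twist}). When $\Re d$ is very negative, the factor $U^{-d/2}$ compensates this power. Hence $I^c$ converges near $\nu=0$ for such $d$.

If there are bridges, their momenta are external. Then $\cJ^h$ is a finite sum of products of Taylor coefficients of graphs without bridges and of monomials $t_e^n$ for the bridges. Each bridge contributes
\[
\int_0^\infty dt\;t^n\max(t,1)^\nu=\frac1{n+1}-\frac1{n+1+\nu},
\]
which vanishes at $\nu=0$.
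\qed

\medskip
Thus $I^c(d,0)$ is the dimensionally regularized continuum amplitude. Likewise $I^h(d,0)$ is a Taylor coefficient of a massless lattice amplitude, continued from large $d$.

\begin{definition}\label{defsigma}
In the graph expansion of $\Gamma$, single vertices included, replace each amplitude by the formal Taylor series with coefficients $I^h(d,0)$. In physical units this gives the {\rm effective action}
\begin{equation}\label{Sigma}
\Sigma=\sum_{l\ge0}\sum_\Delta g^{2l}a^{\Delta-4}\,\Sigma_{l,\Delta}.
\end{equation}
\end{definition}

Each $\Sigma_{l,\Delta}$ is a formal series in $J$ of local functionals of dimension $\Delta$ and ghost number zero. Its coefficients are meromorphic in $d$ and do not depend on the box. At $l=0$ and $J=0$ the series starts with the continuum action
\begin{equation}
S_0=\int\Big(\tfrac14F^2+K\cdot\delta_0A+H\cdot\delta_0c\Big),
\end{equation}
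where $\delta_0$ is the continuum BRST variation.

Only even $\Delta$ occur. Indeed, at ghost number zero the number of factors $c$ is $\#K+2\#H$, so that $\Delta\equiv\#A+\#\partial+\#K$ modulo $2$. This is the number of vector indices, which is even by inversion symmetry.

The {\it effective theory} is the continuum theory on the twisted torus with the action
\begin{equation}\label{eff}
\frac1{g^2a^d}\Big\{\Sigma[A,c,K+\hd\bar c,H,J]+\frac12\int(\hd\cdot A)^2\Big\},\qquad\hd_\mu=\frac2a\sinh\frac{a\partial_\mu}2 .
\end{equation}
Everything is expanded in $a$, and all terms other than the free Feynman gauge action are treated as vertices. Each continuum loop brings a factor $g^2a^d$. The counterpart of $W$ in this theory is therefore a formal series
\begin{equation}\label{Weff}
\sum_na^nW_n(a,d),\qquad W_n(a,d)=\sum_{j=0}^La^{jd}\,W_{n,j}(d).
\end{equation}
Here $n$ is even and bounded below, and $W_{n,j}$ is a finite sum of graphs with $j$ loops.

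\subsection{The expansion in the lattice spacing}

\begin{lemma}\label{mellin}
Let $F$ be smooth on $[0,1]^k$, and suppose $\alpha_i-\alpha_j\notin{\mathbb Z}$ for $i\neq j$. Let $F_{i,m}$ be the coefficient of $y_i^m$ in the Taylor series of $F$ in $y_i$. Then
\begin{equation}\label{push}
\int_{y_1\cdots y_k=a}y^\alpha F\,\prod_{j<k}\frac{dy_j}{y_j}\ \sim\ \sum_{i=1}^k\sum_{m\ge0}a^{\alpha_i+m}\int F_{i,m}\prod_{j\neq i}y_j^{\alpha_j-\alpha_i-m}\frac{dy_j}{y_j},
\end{equation}
where the integrals on the right are continued by (\ref{taylor}). If no $\alpha_i+m$ has real part $R$ and we keep the terms of smaller real part, the error is $O(a^R)$. The bound is uniform on compact families of $(F,\alpha)$ which satisfy these conditions.
\end{lemma}
{\bf Proof:}
For $k=1$ this is Taylor's formula. For $k\ge2$, integrate the left hand side against $a^{-z}da/a$. For very negative $\Re z$ the result is
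\[
Z(z)=\int_{[0,1]^k}F\prod_iy_i^{\alpha_i-z}\frac{dy_i}{y_i}.
\]
By (\ref{taylor}), $Z$ is meromorphic, with simple poles at $z=\alpha_i+m$. The coefficient of $1/(\alpha_i+m-z)$ is the integral in (\ref{push}).

One integration by parts shows that (\ref{taylor}) is $O(1/|\Im\beta|)$ in vertical strips, with a bound involving finitely many derivatives of $f$. Hence $Z=O(|\Im z|^{-k})$. We can therefore apply Mellin inversion and move the contour to $\Re z=R$.
\qed

\begin{theorem}\label{expansion}
For every vertex function, each $W_n(a,d)$ is holomorphic at $d=0$. There is a $\rho>0$ such that for every integer $n_0$, uniformly for $|d|\le\rho$,
\begin{equation}\label{main}
W(a,d)=\sum_{n\le n_0}a^nW_n(a,d)+O(a^{n_0+1/2}).
\end{equation}
Moreover, $W_n(a,0)$ is a polynomial in $\log a$ of degree at most $L$.
\end{theorem}
{\bf Proof:}

\noindent{\bf I.} Take a graph $G$ of $W$ and insert $\prod_eT_e^\nu$ in its integrand. The resulting amplitude ${\cal A}_G(\nu)$ is entire in $(d,\nu)$. Let $|d|=\rho$ and $|\nu|=\rho'$, with $0<\rho'\ll\rho\ll1$. Then the exponents (\ref{alpha}) lie within $1/4$ of integers, and no two of them differ by an integer.

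We have $dt_e=T_e\,dt_e/t_e$ for a middle line and $dt_e=T_e\,d\sigma_e$ for the other lines. Integrate over the $\sigma_e$ first. By Theorem \ref{smooth}, each sector then has the form of the left hand side of (\ref{push}). By uniqueness of asymptotic expansions, the coefficients $F_{i,m}$ are given by Theorem \ref{factor} with $S=G_i$. On the face $y_i=0$, the variables $y_j$ with $j<i$ parametrize the hard middle lines, and those with $j>i$ the soft middle lines. The regulator becomes
\[
\prod_{e\in S}\max(t_e,1)^\nu\prod_{e\notin S}a^{-2\nu}\min(s_e,1)^\nu .
\]

Fix $S$ and collect all the faces, in all the sectors, for which $G_i=S$. They are exactly the products of a sector of the hard parameters with a sector of the soft parameters. To add their contributions, let the hard and the soft lines have independent exponents $\nu_h$ and $\nu_s$. For $\Re\nu_h\ll0\ll\Re\nu_s$ all the integrals converge, and their sum is the integral of $\cJ_{S,m}$, with the regulator, over all $t_S$ and $s$. By Fubini's theorem this is a finite sum of products of hard and soft integrals. Continuing back to $\nu_h=\nu_s=\nu$ gives
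\begin{equation}\label{subgraphs}
{\cal A}_G(\nu)\sim\sum_S\sum_{m\ge0}a^{D\,L(G/S)-2(1+\nu)(E-|S|)+m}\,C_{S,m}(d,\nu),
\end{equation}
where $C_{S,m}$ is that sum of products.

\medskip\noindent{\bf II.} By Proposition \ref{hardsoft}, $C_{S,m}$ is holomorphic in the disc $|\nu|\le\rho'$ when $|d|=\rho$. Truncate (\ref{subgraphs}) at a half-integer power of $a$ and average over the circle $|\nu|=\rho'$. This sets $\nu=0$ and preserves the error bound. Only the subgraphs without bridges survive, and each of their components is a 1PI graph or a single vertex.

Now sum over $G$. Giving $G$ and such an $S$ amounts to giving the graph $G/S$ with a 1PI graph inserted at each vertex. The usual counting of Wick contractions shows that the symmetry factors agree. The sum of the insertions at a vertex is the corresponding vertex of (\ref{eff}), by Definition \ref{defsigma}.

It remains to identify the soft lines. Write the full lattice kinetic operator, in physical units, as $q^2+B(q)$ with $B=O(a^2)$. A soft line carries $e^{-sq^2}\sum_k(-sB)^k/k!$. The $k$-th term is a chain of $k+1$ continuum lines of total parameter $s$, joined by $k$ vertices $-B$. These are the remaining quadratic vertices of (\ref{eff}). This proves (\ref{main}) on the circle $|d|=\rho$.

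\medskip\noindent{\bf III.} The only possible pole of $W_{n,j}$ in the disc is $d=0$. Multiply (\ref{main}) by $d^k$, $k\ge0$, and integrate over the circle. Since $W$ is entire,
\[
\sum_{n\le n_0}a^n\mathop{\rm Res}_{d=0}\,d^kW_n(a,d)=O(a^{n_0+1/2}).
\]
Each residue is a polynomial in $\log a$, so all of them vanish. Thus $W_n$ is holomorphic at $d=0$, and (\ref{main}) extends to the disc by the maximum principle.

Finally, $W_n$ is annihilated by $\prod_{j=0}^L(a\partial_a-jd)$. At $d=0$ this gives $(a\partial_a)^{L+1}W_n(a,0)=0$.
\qed

\medskip
As an example, take the bubble graph at zero momentum, with the Wilson propagator and without numerator. With $t=t_1+t_2$ one has $\varphi=e^{-2t}I_0(2t)\sim(4\pi t)^{-1/2}$. A single hard line is a bridge, so only $S=G$ and the empty subgraph contribute. At lowest order they give
\[
\int_0^\infty dt\;t\,\varphi(t)^{4+d}+a^d\int_0^\infty\frac{s\,ds}{(4\pi s)^{d/2}}\sum_{q\in2\pi({\mathbb Z}^4+\theta)}e^{-sq^2}.
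\]
The first integral has a pole from $t\to\infty$ and the second a pole from $s\to0$. The two pole terms add up to $(1-a^d)/(8\pi^2d)$, which tends to $-(\log a)/8\pi^2$.

Theorem \ref{expansion} holds for every $r$. So all the vertex functions of the effective theory are finite at $d=0$, including those with legs in the extra directions. In other words, the poles of $\Sigma$ are the counterterms of the effective theory.

\subsection{Gauge invariance}

\begin{proposition}\label{master}
For all $d$ one has $(\Sigma,\Sigma)=0$.
\end{proposition}
{\bf Proof:}
At a fixed order in $g$, a kernel of $(\Gamma,\Gamma)$ is a finite sum of products of two vertex functions. By reflection symmetry, the contracted index runs only over the first $4+r$ directions. This kernel is entire in $d$ and polynomially bounded for $\Re d\ge r$. By (\ref{ST}) it vanishes at the integers $d\ge r$. By Carlson's theorem it vanishes for all $d$.

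Take $d$ small, real and non-zero, and insert the expansions (\ref{main}). The powers $a^{n+jd}$ are distinct, so the terms with $j=0$ vanish separately. In each factor these terms come from continuum graphs without loops, that is, from the kernels of $\Sigma$ itself.

Thus the kernels of $(\Sigma,\Sigma)$ vanish at all twisted momenta. For labels which add up to zero, these momenta are Zariski dense in the space of momenta with zero sum. For other labels the kernels vanish by colour invariance. At each order the kernels are polynomials, so they vanish identically. Meromorphic continuation gives the result for all $d$.
\qed

\medskip
Let $Q=(S_0,\cdot\,)$. We use the known local BRST cohomology of Yang-Mills theory with a semisimple group \cite{DHTV,BBH}. In any integer dimension at least $4$, and at ghost number zero, it states the following.
\begin{itemize}
\item[(C1)] A polynomial $f$ in $A,c,K,H$ and their derivatives with $Qf=0$ is the sum of a $Q$-exact polynomial and a gauge invariant polynomial in the curvature and its covariant derivatives.
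\item[(C2)] The integral $X$ of such a polynomial, subject only to $QX=0$, is the sum of three terms: a $Q$-exact integral, the integral of a gauge invariant polynomial, and integrals of Chern-Simons forms multiplied by constant forms.
\end{itemize}

\begin{theorem}\label{gauge}
There is a formal local canonical transformation, with coefficients meromorphic in $d$, which maps $\Sigma$ to
\begin{equation}\label{inv}
S_0+{\cal P},\qquad{\cal P}=\sum_{l,\Delta}g^{2l}a^{\Delta-4}\int{\cal P}_{l,\Delta}.
\end{equation}
At each order in $J$, ${\cal P}_{l,\Delta}$ is a gauge invariant polynomial of even dimension $\Delta$ in the curvature, the sources $J$ and their covariant derivatives. The terms of $\Sigma$ with $\Delta<4$ contain only the sources $J$.
\end{theorem}
{\bf Proof:}
To a term of $\Sigma_{l,\Delta}$ of degree $m$ in $J$ we give the weight $\Delta-4+5(l+m)$. Then $S_0$ has weight zero and every other term has positive weight. The local functionals of a given weight form a finite-dimensional space, and the equation $(\Sigma,\Sigma)=0$ splits according to the total weight.

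Suppose that $\Sigma$ has been brought to the form $S_0+{\cal P}_{<w}+X+\dots$, where ${\cal P}_{<w}$ is gauge invariant, $X$ has weight $w$, and the dots have higher weight. The functional $S_0+{\cal P}_{<w}$ has zero antibracket with itself. Proposition \ref{master} then gives $QX=0$.

We treat each $(l,m,\Delta)$ separately and restrict to ${\mathbb R}^{4+r}$ with $r>\Delta$. If $m=0$ we apply (C2). The Chern-Simons terms have odd dimension, so they do not occur. If $m>0$ we write
\[
X=\frac1m\int J\cdot\frac{\delta X}{\delta J}.
\]
As $Q$ does not involve $J$, the polynomial $\delta X/\delta J$ is $Q$-closed. We apply (C1) to its coefficients as a polynomial in $J$ and the derivatives of $J$. In both cases
\[
X={\cal P}_w+QY,
\]
with ${\cal P}_w$ gauge invariant and $Y$ of dimension $\Delta-1$ and ghost number $-1$.

Averaging over colour rotations and over signed permutations of the extra directions turns ${\cal P}_w$ and $Y$ into local functionals in our sense. We choose them as linear functions of $X$ on the finite-dimensional space of cocycles. Their coefficients are then meromorphic in $d$. The canonical transformation $\exp(-(\,\cdot\,,Y))$ removes $QY$ and does not change the lower weights. Induction on $w$ proves (\ref{inv}).

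A gauge invariant polynomial which contains the curvature has dimension at least $4$. A colour invariant $Y$ contains $K$ or $H$ and at least one more field, so it has dimension at least $3$. The antibracket with $Y$ therefore does not lower the dimension. This gives the last assertion.
\qed

\medskip
We can now state the result for the four-dimensional theory.

\begin{theorem}\label{final}
Consider the $SU(N)$ lattice gauge theory with action $S_4$ satisfying (\ref{M}), on the twisted torus. Every $L$-loop vertex function has an asymptotic expansion
\begin{equation}
W(a,0)\sim\sum_{n\ {\rm even}}\ \sum_{k=0}^Lw_{n,k}\,a^n\log^ka .
\end{equation}
Negative $n$ occur only in functions with only $J$ legs, and those terms are polynomial in the momenta.

For every $n$, the term of order $a^n$ is the limit $d\to0$ of the corresponding term of the local continuum theory (\ref{eff}). For correlators of gauge invariant fields it is also that of the continuum theory with the gauge invariant action $\frac14\int F^2+{\cal P}$ and the usual Faddeev-Popov terms.
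\end{theorem}
{\bf Proof:}
Everything except the last sentence follows from Theorems \ref{expansion} and \ref{gauge}.

We pass from (\ref{eff}) to the theory in the last sentence along the flows generated by the functionals $Y$, and by deforming $\hd$ to $\partial$ in the gauge condition. Infinitesimally, each of these changes the Batalin-Vilkovisky action by its antibracket with a local functional. By the standard argument \cite{HT}, such a change does not affect functions with only $J$ legs. That argument needs two inputs: the master equation, and the Schwinger-Dyson equations with vanishing Jacobian. The first is Proposition \ref{master}. The second is the action principle of dimensional regularization \cite{BM}, which we now check for our vertices.

At a given order only finitely many graphs occur. Take $\Re d$ so negative that their integrands are continuously differentiable up to $s=0$, as in the proof of Proposition \ref{hardsoft}. Inserting $q_e^2$ on a line is the same as applying $-\partial/\partial s_e$. This is clear for integer $d$, and it follows for all $d$ because both sides are $U^{-d/2}$ times polynomials in $d$.

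The integral over $s_e$ leaves the value of the integrand at $s_e=0$. If $e$ joins two distinct vertices, this is the integrand of $G/e$. If $e$ is a self-loop, it is zero, because $s_e$ divides $U_G$. These are the Schwinger-Dyson equations without Jacobian term. They extend to all $d$ by meromorphic continuation.
\qed

\section{Conclusion and perspectives}
\label{concl}

We have proved that the cutoff effects of lattice Yang-Mills theory on the twisted torus are described, to all orders, by a local gauge invariant continuum action. As in Symanzik's original formulation, this action is dimensionally regularized and includes its own counterterms. Its coefficients have a simple meaning. Before the canonical transformation, they are the Taylor coefficients at zero momentum of the lattice vertex functions, computed in a dimension high enough for them to exist and continued down to four.

The result is perturbative, and we have used the twist to remove the zero modes. The action $\Sigma$ is independent of this choice, but we have not proved the remainder estimate for the massless theory in infinite volume. Nor have we shown that lattice couplings can be tuned to cancel the terms of order $a^2$ at every loop order. Theorem \ref{gauge} identifies the operators which such a tuning has to cancel.

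The inclusion of quarks is the natural next step. For Wilson fermions one needs an extension to the extra directions which preserves the product form (\ref{prop}). For staggered fermions, (\ref{phifact}) has to be replaced by a sum over the corners of the Brillouin zone.

\begin{thebibliography}{99}

\bibitem{Sy1} K. Symanzik, Cutoff dependence in lattice $\phi^4_4$ theory, in {\it Recent Developments in Gauge Theories} (Carg\`ese 1979), Plenum (1980).

\bibitem{Sy2} K. Symanzik, Continuum limit and improved action in lattice theories I, II, Nucl. Phys. B226 (1983) 187, 205.

\bibitem{LW1} M. L\"uscher and P. Weisz, On-shell improved lattice gauge theories, Commun. Math. Phys. 97 (1985) 59.

\bibitem{HMS} N. Husung, P. Marquard and R. Sommer, Asymptotic behavior of cutoff effects in Yang-Mills theory and in Wilson's lattice QCD, Eur. Phys. J. C80 (2020) 200.

\bibitem{We} P. Weisz, Renormalization and lattice artifacts, arXiv:1004.3462.

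\bibitem{Wi} C. Wieczerkowski, Symanzik's improved actions from the viewpoint of the renormalization group, Commun. Math. Phys. 120 (1988) 149.

\bibitem{Ke} G. Keller, The perturbative construction of Symanzik's improved action for $\phi^4_4$ and QED$_4$, Helv. Phys. Acta 66 (1993) 453.

\bibitem{Re1} T. Reisz, A power counting theorem for Feynman integrals on the lattice, Commun. Math. Phys. 116 (1988) 81.

\bibitem{Re2} T. Reisz, Lattice gauge theory: renormalization to all orders in the loop expansion, Nucl. Phys. B318 (1989) 417.

\bibitem{LW2} M. L\"uscher and P. Weisz, Efficient numerical techniques for perturbative lattice gauge theory computations, Nucl. Phys. B266 (1986) 309.

\bibitem{tH} G. 't Hooft, A property of electric and magnetic flux in non-abelian gauge theories, Nucl. Phys. B153 (1979) 141.

\bibitem{GT} R. Gurau and A. Tanas\u a, Dimensional regularization and renormalization of non-commutative QFT, arXiv:0706.1147.

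\bibitem{KNS} H. Kawai, R. Nakayama and K. Seo, Comparison of the lattice $\Lambda$ parameter with the continuum $\Lambda$ parameter in massless QCD, Nucl. Phys. B189 (1981) 40.

\bibitem{Sm} V. A. Smirnov, Asymptotic expansions in limits of large momenta and masses, Commun. Math. Phys. 134 (1990) 109.

\bibitem{BeM} T. Becher and K. Melnikov, The asymptotic expansion of lattice loop integrals around the continuum limit, Phys. Rev. D66 (2002) 074508.

\bibitem{Me} R. B. Melrose, Calculus of conormal distributions on manifolds with corners, Int. Math. Res. Not. (1992) 51.

\bibitem{Po} A. P\~oldaru, Expansion by regions derivation from the Mellin transform, arXiv:2607.26291.

\bibitem{GoW} J. Gomis and S. Weinberg, Are nonrenormalizable gauge theories renormalizable?, Nucl. Phys. B469 (1996) 473.

\bibitem{DHTV} M. Dubois-Violette, M. Henneaux, M. Talon and C.-M. Viallet, General solution of the consistency equation, Phys. Lett. B289 (1992) 361.

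\bibitem{BBH} G. Barnich, F. Brandt and M. Henneaux, Local BRST cohomology in the antifield formalism II: application to Yang-Mills theory, Commun. Math. Phys. 174 (1995) 93; Local BRST cohomology in gauge theories, Phys. Rept. 338 (2000) 439.

\bibitem{HT} M. Henneaux and C. Teitelboim, {\it Quantization of Gauge Systems}, Princeton University Press (1992).

\bibitem{BM} P. Breitenlohner and D. Maison, Dimensional renormalization and the action principle, Commun. Math. Phys. 52 (1977) 11.

\end{thebibliography}

\end{document}
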